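\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\A}{\mathcal A}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\st}[1]{\langle #1\rangle}

\begin{document}

\title[Difference $\lambda$-opers and 3d mirror symmetry]{$Q$-functions of difference $\lambda$-opers and 3d mirror symmetry for cyclic quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a difference $\la$-oper to each admissible solution of the Bethe Ansatz equations of a cyclic quiver. We prove that the $Q$-functions of this oper are polynomials which solve the Bethe Ansatz equations of the 3d mirror quiver, and that for generic parameters the resulting map is a bijection. This establishes 3d mirror symmetry of Bethe algebras in affine type $A$ for all dimension and framing vectors, including the instanton moduli spaces of every rank.
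\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The subject of this paper is the system of Bethe Ansatz equations (BAE)
\begin{equation}\label{BAE}
-\frac{z_i}{z_{i+1}}\,\frac{Q_i(qs)}{Q_i(s/q)}=\frac{T_i(s)}{T_i(s/q)}\,\frac{Q_{i-1}(qs)}{Q_{i-1}(s)}\,\frac{Q_{i+1}(s)}{Q_{i+1}(s/q)},\qquad i\in\Z,\quad Q_i(s)=0.
\end{equation}
Here the polynomials $T_i$ and the numbers $z_i$ are given, the polynomials $Q_i$ are unknown, and
\begin{equation}\label{periodic}
Q_{i+m}(\mu x)=Q_i(x),\qquad T_{i+m}(\mu x)=T_i(x),\qquad z_{i+m}=pz_i .
\end{equation}
Put $n=\deg T_1+\dots+\deg T_m$. Three-dimensional mirror symmetry predicts that \eqref{BAE} is equivalent to a second system of the same form, of period $n$, in which the zeroes of the $T_i$ change places with the $z_i$, and $\mu$ changes places with $p$. We prove this prediction for generic parameters, for all $m,n$ and all degrees. Our results are the following.
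\begin{itemize}
\item An admissible solution of \eqref{BAE} defines a chain of difference operators with a spectral parameter $\la$, whose singularities at the Bethe roots are apparent for all $\la$. The connection problem between $x=0$ and $x=\infty$ produces polynomials $Q_j^\vee(\la)$, which are given by explicit determinants. They solve the mirror system.
\item The map $Q\mapsto Q^\vee$ is a bijection between the admissible solutions of the two systems, and applying it twice gives the identity. The number of solutions is the number of torus fixed points of the quiver variety.
\item The bijection exchanges the products of the Bethe roots with the momenta conjugate to the zeroes of the $T_i$.
\end{itemize}
The precise statement is Theorem \ref{main}.

\bigskip\noindent
{\bf Cyclic quivers and 3d mirror symmetry.}
Equations \eqref{BAE} are the vacuum equations of the gauge theory of a cyclic quiver with $m$ nodes \cite{NS}. They govern the spectrum of quantum multiplication in the equivariant $K$-theory of the quiver variety \cite{AO,PSZ}, and the spectrum of the transfer matrices of quantum toroidal $\mathfrak{gl}_m$ on a product of $n$ Fock modules, see \cite{FJMM,FJM1}. Cyclic quivers gave the first examples of 3d mirror symmetry \cite{IS,BHOO}. The mirror of a general one is read off from a configuration of branes \cite{HW}, see \cite{NT,RS} for the geometry. Gaiotto and Koroteev \cite{GK} formulated mirror symmetry as an equivalence of Bethe equations, and this is the form we consider.

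For linear quivers the equivalence is known. It is the bispectral duality of Mukhin, Tarasov and Varchenko \cite{MTV} for the Gaudin and XXX models, and it is established in \cite{GK,KZ} for the XXZ models. It has been lifted to vertex functions in \cite{BD}. Much less is known for cyclic quivers. Koroteev and Zeitlin \cite{KZ} obtained the self-duality of the Hilbert scheme of points, which is the case $m=n=1$, as a limit of linear quivers, and they proposed a mirror for instantons of higher rank. Feigin, Jimbo and Mukhin showed that transfer matrices of quantum toroidal $\mathfrak{gl}_m$ and $\mathfrak{gl}_n$ commute on a common Fock space \cite{FJM2}, see also \cite{FJM1}. To our knowledge, a correspondence between the solutions of the two systems had not been constructed beyond the Hilbert scheme.

\bigskip\noindent
{\bf Bethe equations and $\la$-opers.}
Our strategy is taken from the work of Masoero, Mukhin and Raimondo \cite{MMR} on the ODE/IM correspondence. Following \cite{GLVW}, they turn a solution of the $\widehat{\mathfrak{sl}}_2$ Gaudin equations into a $\la$-oper, a differential operator whose singularities at the Bethe roots are apparent for every value of a spectral parameter. They use its connection coefficients, the $Q$-functions, to compare it with a second family of operators. The comparison rests on three steps. The $Q$-functions satisfy a $QQ$-system, the solutions are labelled by partitions in an asymptotic regime, and a solution is determined by its label.

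We carry out these steps for difference operators. The linear problem that we use is a $q$-difference version, with framings, of the one studied by Krichever and Varchenko \cite{KV}. Forming determinants from the local conditions at the singular points is the idea behind the duality of \cite{MTV}. The reproduction procedure for difference equations goes back to \cite{MV1}.

\bigskip\noindent
{\bf Comparison of the two systems.}
It is not difficult to obtain polynomial relations among the $Q_j^\vee$. The difficulty is that the polynomial form of \eqref{BAE} has degenerate solutions, so these relations do not show that $Q^\vee$ is a genuine solution. We therefore construct a $Q$-function $Q_J^\vee$ for every Maya diagram $J$ and prove the full $QQ$-system for this family. Then we choose a non-archimedean absolute value for which the parameters of both systems are widely separated. Every solution of the full $QQ$-system acquires a label, which is a periodic array of zeroes and ones, and the label determines the solution. Finally we show that $Q\mapsto Q^\vee$ transposes the array and exchanges the zeroes with the ones.

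\bigskip\noindent
{\bf Further perspectives.}
We do not treat special values of the parameters, or the vertex functions of which \eqref{BAE} is a limit. A degeneration $q\to1$ of our theorem should give the duality for affine Gaudin models that is anticipated in \cite{MMR}. We have not carried out this limit.

\bigskip\noindent
{\bf Organization of the paper.}
Section \ref{sec:BAE} introduces the two systems and states the main theorem. Section \ref{sec:oper} constructs the $\la$-oper, and Section \ref{sec:Q} its $Q$-functions. Section \ref{sec:sol} classifies the solutions of the BAE. Section \ref{sec:comp} compares the labels and completes the proof.

\section{Bethe Ansatz equations for cyclic quivers}\label{sec:BAE}
\subsection{Quiver data and their mirrors}
We write $t_+=\max(t,0)$ and $(x;q)_\ell=\prod_{d=0}^{\ell-1}(1-q^dx)$. The symbol $[P]$ is $1$ if $P$ is true and $0$ otherwise, and $\lc f$ is the leading coefficient of a polynomial $f$.

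A \emph{Maya diagram} is a set $I\subset\Z$ which contains all integers $\ll0$ and no integer $\gg0$. Its charge is $\ch I=\#(I\cap\Z_{>0})-\#(\Z_{\le0}\setminus I)$. We put $\st i=\Z_{\le i}$, and $I+k=I\cup\{k\}$ for $k\notin I$.

A \emph{quiver datum} consists of integers $m,n\ge1$ and integer sequences $(\iota_j)_{j\in\Z}$, $(v_i)_{i\in\Z}$ with $\iota_{j+n}=\iota_j+m$ and $v_{i+m}=v_i$. It describes the cyclic quiver with $m$ nodes, dimensions $v_i$ and framings $w_i=\#\{j:\iota_j=i\}$. Every non-zero framing vector arises in this way. Set
\begin{equation}\label{kappa}
J_i=\{j:\iota_j\le i\},\qquad \kappa_k=\ch J_{k-1}+v_k-v_{k-1}.
\end{equation}
Then $\kappa_{k+m}=\kappa_k+n$.

\begin{lem}
There is a unique sequence $(v_j^\vee)$ such that for all $i,j$
\begin{equation}\label{HW}
v_i+\sum_{j'\le j}(\iota_{j'}-i)_++\sum_{j'>j}(i-\iota_{j'})_+=v_j^\vee+\sum_{k\le i}(\kappa_k-j)_++\sum_{k>i}(j-\kappa_k)_+.
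\end{equation}
It satisfies $v^\vee_{j+n}=v^\vee_j$ and $\iota_j=\ch\{k:\kappa_k\le j-1\}+v_j^\vee-v_{j-1}^\vee$.
\end{lem}
\begin{proof}
When $i-1$ is replaced by $i$, both sides increase by $\kappa_i-j$. Hence $v_j^\vee$ does not depend on $i$. Periodicity is clear. The last formula compares the increments of the two sides in $j$.
\end{proof}

We call $(n,m,\kappa,v^\vee)$ the \emph{mirror datum}. By the lemma, its mirror is the original datum. Identity \eqref{HW} is the Hanany--Witten rule \cite{HW} for the brane configuration lifted from the circle to the line.

Let $(Y_j)_{j\in\Z}$ be Young diagrams with $Y_{j+n}=Y_j$. The box $(r,c)$ of $Y_j$, where $r,c\geq0$ are the row and the column, is given the colour $\iota_j+c-r$. Let $n_i(j)$ be the number of boxes of colour $i$ in $Y_j$. We call $(Y_j)$ a \emph{label} if $\sum_jn_i(j)=v_i$ for all $i$. There are finitely many labels, and they index the torus fixed points of the quiver variety. We encode $Y_j$ by the Maya diagram $S_j=\{\iota_j-r+(\text{length of row }r):r\ge0\}$ of charge $\iota_j$. Then
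\begin{equation}\label{label}
n_i(j)-n_{i-1}(j)=[i\le\iota_j]-[i\in S_j].
\end{equation}

\subsection{The BAE and the $QQ$-system}
Throughout the paper the complex parameters
\[
q,\quad a_1,\dots,a_n,\ \mu,\quad z_1,\dots,z_m,\ p
\]
are \emph{generic}, which means algebraically independent over $\mathbb Q$. Put $a_{j+n}=\mu a_j$, $z_{k+m}=pz_k$ and
\[
T_i(x)=\prod_{\iota_j=i}(1-x/a_j),\qquad T_j^\vee(\la)=\prod_{\kappa_k=j}(1-\la/z_k).
\]

\begin{defn}
An \emph{admissible solution} is a sequence of polynomials $Q_i$ with $\deg Q_i=v_i$ and $Q_i(0)=1$, which satisfies \eqref{BAE}, \eqref{periodic} and the following conditions. For every $i$ the $v_i+v_{i+1}$ roots of $Q_iQ_{i+1}$ lie in distinct cosets of $q^\Z$, and none of them lies in any of the cosets $a_jq^\Z$.
\end{defn}

Non-degeneracy conditions of this kind are customary for $q$-opers, cf. \cite{FKSZ}. The \emph{Bethe algebra} is the algebra of functions on the set of admissible solutions generated by the coefficients of the $Q_i$ over the field of rational functions of the parameters.

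The \emph{mirror system} is obtained by the substitution
\[
(m,n,\iota,v;\,T_i,a_j,z_k,\mu,p,q)\longmapsto(n,m,\kappa,v^\vee;\,T^\vee_j,z_k,a_j,p,\mu,q).
\]
We denote its unknowns by $Q_j^\vee(\la)$. The mirror map is often written with $q^{-1}$ in place of $q$. That form is obtained by inverting all roots of the mirror system, which inverts $q$ and the $z_k$ and multiplies the ratios $a_j/a_{j+1}$ by powers of $q$.

\begin{defn}
A \emph{solution of the $QQ$-system} is a family of polynomials $Q_I$, indexed by all Maya diagrams, with $Q_I(0)=1$ and
\begin{equation}\label{QQ}
z_lQ_{I+l}(qx)Q_{I+k}(x)-z_kQ_{I+l}(x)Q_{I+k}(qx)=(z_l-z_k)\,T_{\ch I+1}(x)\,Q_I(qx)\,Q_{I+k+l}(x)
\end{equation}
for all distinct $k,l\notin I$. We require that the polynomials $Q_i=Q_{\st i}$ have degrees $v_i$ and satisfy \eqref{periodic}.
\end{defn}

These families play the role of the super-fertile pairs of \cite{GM}.

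A \emph{flag} is an increasing chain $(I_c)_{c\in\Z}$ of Maya diagrams with $\ch I_c=c$, such that $I_c=\st c$ for $|c|\gg0$. Every Maya diagram lies on a flag. Flags correspond to permutations of $\Z$ with finite support. Hence any flag is reached from the standard one by \emph{moves}, which replace a part $I\subset I+k\subset I+k+l$ by $I\subset I+l\subset I+k+l$. The equation $z_lh(qx)=z_kh(x)$ has no non-zero rational solution, so \eqref{QQ} determines $Q_{I+l}$ from the other three polynomials. Therefore a solution of the $QQ$-system is determined by the $Q_i$.

\subsection{The main theorem}
Put $\Lambda_i=\lc Q_i$, so that $(-1)^{v_i}/\Lambda_i$ is the product of the roots of $Q_i$. For $i\ne k$ put
\[
\omega_{ki}=\frac{1-z_k/z_i}{1-q^{\kappa_k-\kappa_i}z_k/z_i}.
\]

\begin{thm}\label{main}
Consider a quiver datum which has at least one label, and let the parameters be generic.
\begin{enumerate}[i)]
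\item The number of admissible solutions is the number of labels.
\item For an admissible solution $Q$, the $Q$-functions $Q^\vee_j$ of Definition \ref{def:Q} form an admissible solution of the mirror system. The map $Q\mapsto Q^\vee$ is a bijection, and its inverse is the same construction applied to the mirror system. It induces an isomorphism of the two Bethe algebras.
\item For all $k$,
\begin{equation}\label{momenta}
\frac{Q^\vee_{\kappa_k}(z_k)}{Q^\vee_{\kappa_k}(qz_k)}=q^{-v_{k-1}}\,\frac{\Lambda_k}{\Lambda_{k-1}}\cdot\frac{\prod_{j\le\kappa_k}(-a_j)}{\prod_{j:\,\iota_j<k}(-a_j)}\cdot\frac{\prod_{i<k}\omega_{ki}}{\prod_{i:\,\kappa_i<\kappa_k}\omega_{ki}},
\end{equation}
where all but finitely many factors cancel in each quotient. The same formula holds with the two systems interchanged.
\end{enumerate}
\end{thm}

Part iii) is the exchange of the two kinds of momenta required in \cite{GK}. Its last two factors do not depend on the solution.

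\begin{exmp}
Take $m=1$, $\iota_j=\lceil j/n\rceil$ and $v_i=N$. The quiver variety is the moduli space of instantons of rank $n$ and charge $N$. We have $\kappa_k=n(k-1)$ and $v_j^\vee=N$. Thus the mirror is the cyclic quiver with $n$ nodes and one framing, which describes the Hilbert scheme of $N$ points on the resolved $A_{n-1}$ singularity. For $0\le j\le n$ our construction gives
\[
Q_j^\vee(\la)=\frac{\rm const}{(\la/z_1;q)_j}\,\det\Big(x_\alpha^d\big(q^d\la\, Q_1(x_\alpha)-z_1Q_1(qx_\alpha)\big)\Big)_{\alpha;\ 0\le d<N+j},
\]
where $x_\alpha$ runs over the roots of $Q_0(qx)$ and over $a_1,\dots,a_j$. For $n=N=1$ the root of $Q_0$ is $a_0\,q(1-p)/(1-pq)$, and the formula gives the root $z_1\,q(1-\mu)/(1-\mu q)$ of $Q^\vee_0$.
\end{exmp}

\section{Difference $\la$-opers}\label{sec:oper}
\subsection{Casoratians}
Let $\A$ be a set of $D$ pairs $\alpha=(A_\alpha,u_\alpha)$. Here the $A_\alpha$ are distinct non-zero numbers, and the $u_\alpha$ are polynomials with $u_\alpha(0)\neq0$. Define
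\[
W_\A(t)={\rm const}\cdot\det\big(A_\alpha^d\,u_\alpha(q^dt)\big)_{\alpha\in\A,\ 0\le d<D},\qquad W_\A(0)=1,\qquad W_\emptyset=1.
\]
The normalization is possible because the value at $t=0$ is a non-zero multiple of a Vandermonde determinant.

\begin{lem}\label{cas}
\begin{enumerate}[i)]
\item If the numbers $q^{\deg u_\alpha}A_\alpha$ are distinct, then $\deg W_\A=\sum_\alpha\deg u_\alpha$.
\item For two further pairs $\alpha,\beta$,
\[
A_\beta W_{\A+\beta}(qt)W_{\A+\alpha}(t)-A_\alpha W_{\A+\beta}(t)W_{\A+\alpha}(qt)=(A_\beta-A_\alpha)W_\A(qt)W_{\A+\alpha+\beta}(t).
\]
\item If $W_\A(qt)\ne0$, there is a unique polynomial $R_\A(x,t)=\sum_{d=0}^Dr_d(t)x^d$ such that $r_0=1$ and $\sum_dr_d(t)A_\alpha^du_\alpha(q^dt)=0$ for all $\alpha\in\A$. Its top coefficient is
\begin{equation}\label{top}
r_D(t)=\frac{W_\A(t)}{W_\A(qt)}\prod_{\alpha\in\A}\big(-A_\alpha^{-1}\big).
\end{equation}
\item As rational functions of $t$,
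\[
R_{\A+\beta}(x,t)=R_\A(x,t)-\frac{W_{\A+\beta}(t)\,W_\A(q^2t)}{W_{\A+\beta}(qt)\,W_\A(qt)}\,\frac{x}{A_\beta}\,R_\A(x,qt).
\]
\end{enumerate}
\end{lem}
\begin{proof}
In i) the leading coefficient is again a multiple of a Vandermonde determinant. For ii), apply the Desnanot--Jacobi identity to the rows $\alpha,\beta$ and to the first and last columns of the matrix of $\A+\alpha+\beta$. It shows that the two sides are proportional, and they agree at $t=0$. Part iii) is Cramer's rule. For iv), write $R_{\A+\beta}-R_\A=xS$. Then $\deg_x S\le D$, and $S$ satisfies the linear conditions of iii) at $qt$. Hence $S$ is a multiple of $R_\A(x,qt)$, and \eqref{top} gives the factor.
\end{proof}

\subsection{Apparent singularities}
Fix an admissible solution. Its \emph{difference $\la$-oper} is the sequence of operators
\begin{equation}\label{L}
(L_if)(x)=\frac{\la\,Q_i(x)f(qx)-z_i\,Q_i(qx)f(x)}{T_i(x)\,Q_{i-1}(qx)},\qquad i\in\Z.
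\end{equation}
The spectral parameter $\la$ is either a number or an indeterminate. In the second case we work over $\C(\la)$. For a root $s$ of $Q_i$, equation \eqref{BAE} says that the two expressions
\begin{equation}\label{pi}
\pi_{i,s}=z_{i+1}\frac{Q_{i+1}(s)}{Q_{i+1}(s/q)}=-z_i\,\frac{Q_i(qs)\,T_i(s/q)\,Q_{i-1}(s)}{Q_i(s/q)\,T_i(s)\,Q_{i-1}(qs)}
\end{equation}
agree. This number is finite and non-zero. Let $V_i(\la)$ be the space of polynomials $f(x)$ such that
\begin{equation}\label{V}
\la f(s)=\pi_{i,s}f(s/q)\qquad\text{for all roots $s$ of $Q_i$}.
\end{equation}
The next lemma says that the singularities at the Bethe roots are apparent for all $\la$.

\begin{lem}\label{apparent}
\begin{enumerate}[i)]
\item If $f\in V_{i-1}(\la)$, then the poles of $L_if$ are simple and lie among the zeroes of $T_i$. If $L_if$ is a polynomial, it belongs to $V_i(\la)$.
\item If $\la\notin z_iq^\Z$ and $g\in V_i(\la)$, then $g=L_if$ for some $f\in V_{i-1}(\la)$.
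\end{enumerate}
\end{lem}
\begin{proof}
i) By the first expression in \eqref{pi}, a polynomial $f$ lies in $V_{i-1}(\la)$ if and only if the numerator of \eqref{L} vanishes at the zeroes of $Q_{i-1}(qx)$. This gives the first claim. If $g=L_if$ is a polynomial and $Q_i(s)=0$, then
\[
T_i(s)Q_{i-1}(qs)g(s)=-z_iQ_i(qs)f(s),\qquad T_i(s/q)Q_{i-1}(s)g(s/q)=\la Q_i(s/q)f(s).
\]
By the second expression in \eqref{pi}, $g$ satisfies \eqref{V}.

ii) Put $f=Q_ih$. We have to solve
\[
\la h(qx)-z_ih(x)=G(x):=\frac{T_i(x)Q_{i-1}(qx)g(x)}{Q_i(x)Q_i(qx)}.
\]
The poles of $G$ are simple and lie among the points $s$, $s/q$ with $Q_i(s)=0$. Let $h_0=\sum_sc_s/(x-s)$, where $-z_ic_s=\operatorname{res}_sG$. The residue of $\la h_0(qx)$ at $s/q$ is $\la c_s/q$. By \eqref{V} and the second expression in \eqref{pi}, it equals $\operatorname{res}_{s/q}G$. So $G-\la h_0(qx)+z_ih_0(x)$ is a polynomial. The remaining equation can be solved monomial by monomial, since $\la q^d\ne z_i$. Thus $f$ is a polynomial with $L_if=g$, and $f\in V_{i-1}(\la)$ by the criterion in i).
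\end{proof}

If $f\neq0$ and $g=L_if$ are polynomials and $\la\notin z_iq^\Z$, then \eqref{L} gives
\begin{equation}\label{ends}
\begin{gathered}
g(0)=(\la-z_i)f(0),\qquad \deg f-v_{i-1}=\deg g-v_i+w_i,\\
q^{v_{i-1}}\Lambda_{i-1}\lc T_i\,\lc g=\big(\la q^{\deg f}-z_iq^{v_i}\big)\Lambda_i\lc f.
\end{gathered}
\end{equation}

Fix $b\in\Z$. For $j\notin J_b$ define a functional on polynomials by
\[
\varphi_j(f)=\Big((1-x/a_j)\,(L_{\iota_j}\cdots L_{b+1}f)(x)\Big)\Big|_{x=a_j}.
\]
Consider the polynomials $Q_i(q^ex)$ and $T_i(q^ex)$ which occur in this product of operators. Only one of them vanishes at $a_j$, namely the denominator $T_{\iota_j}(x)$. Therefore
\begin{equation}\label{phi}
\varphi_j(f)=\sum_{r=0}^{\iota_j-b}c_{jr}\la^rf(q^ra_j),\qquad c_{j0}\ne0,\quad c_{j,\iota_j-b}\ne0,
\end{equation}
with constants $c_{jr}$. Put $u_j(\la)=\sum_rc_{jr}\la^r$, so that $\varphi_j(x^d)=a_j^du_j(q^d\la)$.

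\begin{lem}\label{kernel}
For each $k>b$ there is a polynomial $g_k\in V_b(z_k)$ with $g_k(0)=1$ and $\deg g_k=v_b+\kappa_k-\ch J_b$, which has the following properties at $\la=z_k$. The functions $L_i\cdots L_{b+1}g_k$ with $b\le i<k$ are polynomials, the one with $i=k-1$ is a non-zero multiple of $Q_k$, and $\varphi_j(g_k)=0$ for all $j\notin J_b$.
\end{lem}
\begin{proof}
Let $\la=z_k$. Then $L_kQ_k=0$, so $Q_k\in V_{k-1}(z_k)$. Apply Lemma \ref{apparent} ii) for $i=k-1,\dots,b+1$. By \eqref{ends} the constant term stays non-zero, and we normalize the result to get $g_k$. By \eqref{kappa} and \eqref{ends}, the polynomial in $V_i(z_k)$ has degree $v_i+\kappa_k-\ch J_i$. Finally, $L_i\cdots L_{b+1}g_k$ is a polynomial for $i<k$ and is zero for $i\geq k$. Hence all $\varphi_j$ vanish on $g_k$.
\end{proof}

\subsection{The reproduction procedure}
\begin{prop}\label{extend}
Every admissible solution extends to a solution of the $QQ$-system.
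\end{prop}
\begin{proof}
Fix $b$. Let $I=\st b\cup K$, where $K\subset\Z_{>b}$ has $c$ elements. Let $W_K(x)$ be the Casoratian of the pairs $(z_k,g_k)$ with $k\in K$. Put $\sigma_0=1/Q_b$ and
\[
\sigma_c(x)=\prod_{d=1}^{c-1}Q_b(q^dx)\prod_{j\notin J_b}(x/a_j;q)_{(b+c-\iota_j)_+},\qquad c\ge1.
\]
By admissibility the zeroes of $\sigma_c$ are simple. We claim that they are zeroes of $W_K$. If $q^dx$ is a root of $Q_b$ with $1\le d\le c-1$, then the columns $d-1$ and $d$ are proportional by \eqref{V}. If $q^dx=a_j$ with $0\le d<b+c-\iota_j$, then the columns $d,\dots,d+\iota_j-b$ are linearly dependent by \eqref{phi}, because $\varphi_j(g_k)=0$ at $\la=z_k$. So $Q_I=W_K/\sigma_c$ is a polynomial. For $c\geq1$ we have
\[
\frac{\sigma_{c-1}(qx)\,\sigma_{c+1}(x)}{\sigma_c(x)\,\sigma_c(qx)}=T_{b+c}(x),
\]
so Lemma \ref{cas} ii) gives \eqref{QQ} for $I\supset\st b$.

Next we show by induction on $i\geq b$ that $Q_{\st i}=Q_i$, and that $Q_{\st i+l}$ is proportional to $L_i\cdots L_{b+1}g_l$ at $\la=z_l$ for all $l>i$. For $i=b$ this holds by construction. Assume it for $i$. The case $l=i+1$ gives $Q_{\st{i+1}}=Q_{i+1}$ by Lemma \ref{kernel}. For $l>i+1$, equation \eqref{QQ} with $I=\st i$ and $k=i+1$ then reads $L_{i+1}Q_{\st i+l}=(z_l-z_{i+1})Q_{\st{i+1}+l}$ at $\la=z_l$. This completes the induction.

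The polynomials $Q_I$ with $I\supset\st b$ are determined by the $Q_i$ through moves. Hence the families obtained for different $b$ agree where both are defined.
\end{proof}

\section{$Q$-functions and their properties}\label{sec:Q}
\subsection{The connection problem}
Let $J$ be a Maya diagram, and let $J_b\subset J$. We look for a polynomial $f\in V_b(\la)$ with $\varphi_j(f)=0$ for all $j\in J\setminus J_b$. In other words, the solution of the $\la$-oper should be regular at the points $a_j$ with $j\in J$. The number of conditions is
\[
D=v_b+\ch J-\ch J_b.
\]
They are the conditions of Lemma \ref{cas} iii), with $t=\la$, for the set of pairs
\begin{equation}\label{pairs}
(s/q,\ \la-\pi_{b,s}),\quad Q_b(s)=0,\qquad\text{and}\qquad (a_j,\ u_j),\quad j\in J\setminus J_b.
\end{equation}
We denote the corresponding Casoratian by $W_{J,b}(\la)$ and the corresponding solution by $R_{J,b}(x,\la)$. The latter equals $1$ at $x=0$ and behaves as $r_D(\la)x^D$ at $x=\infty$. Thus $r_D$ is a connection coefficient, and \eqref{top} expresses it through $W_{J,b}$.

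If $J_{b+1}\subset J$, then
\begin{equation}\label{push}
L_{b+1}R_{J,b}=(\la-z_{b+1})R_{J,b+1}.
\end{equation}
Indeed, by Lemma \ref{apparent} i) the left side is a polynomial satisfying the conditions for $(J,b+1)$. By \eqref{ends} it has the required degree and constant term.

We call $b$ \emph{small} for $J$ if $J_b\subset J$ and $\kappa_k\le\ch J$ for all $k\le b$. All $b\ll0$ are small.

\begin{defn}\label{def:Q}
The \emph{$Q$-functions} of the $\la$-oper are
\[
Q_J^\vee(\la)=\frac{W_{J,b}(\la)}{\prod_{k>b}(\la/z_k;q)_{(\ch J-\kappa_k)_+}},\qquad Q_j^\vee=Q^\vee_{\st j},
\]
where $b$ is small for $J$.
\end{defn}

\subsection{The mirror $QQ$-system}
\begin{thm}\label{mirrorQQ}
The functions $Q_J^\vee$ are polynomials and do not depend on $b$. They form a solution of the $QQ$-system of the mirror datum.
\end{thm}
\begin{proof}
\emph{Polynomiality.} Let $k>b$ and $0\le d<\ch J-\kappa_k$. By Lemma \ref{kernel}, the polynomial $x^dg_k$ has degree less than $D$. At $\la=z_kq^{-d}$ it satisfies \eqref{V}, and it is annihilated by all $\varphi_j$ by \eqref{phi}. Hence $W_{J,b}(z_kq^{-d})=0$. These points are distinct, and they are the zeroes of the denominator.

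\emph{Independence of $b$.} Let $b+1$ be small. Put $z=z_{b+1}$ and $\ell=\ch J-\kappa_{b+1}\ge0$, so that $D-v_{b+1}=\ell$. Compare the top coefficients in \eqref{push}, using \eqref{top} and \eqref{ends}. For $F=W_{J,b}/W_{J,b+1}$ we obtain
\[
\frac{F(q\la)}{F(\la)}={\rm const}\cdot\frac{1-q^\ell\la/z}{1-\la/z}.
\]
Since $F(0)=1$, the constant is $1$ and $F=(\la/z;q)_\ell$, as required.

\emph{Degrees and periodicity.} By admissibility, Lemma \ref{cas} i) applies to \eqref{pairs}. Hence
\[
\deg Q_j^\vee=v_b+\sum_{j'\in\st j\setminus J_b}(\iota_{j'}-b)-\sum_{k>b}(j-\kappa_k)_+=v_j^\vee,
\]
by \eqref{HW} with $i=b$. By \eqref{periodic}, the substitution $(x,\la)\mapsto(\mu x,p\la)$ turns $L_{i+m}$ into $pL_i$. Therefore $W_{\st{j+n},b+m}(p\la)=W_{\st j,b}(\la)$, and so $Q^\vee_{j+n}(p\la)=Q_j^\vee(\la)$.

\emph{The relations.} Let $\sigma^\vee_c$ be the denominator in Definition \ref{def:Q} for charge $c$. If $b$ is small for $J$ and $c=\ch J+1$, then
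\[
\frac{\sigma^\vee_{c-1}(q\la)\,\sigma^\vee_{c+1}(\la)}{\sigma^\vee_c(\la)\,\sigma^\vee_c(q\la)}=\prod_{\kappa_k=c}(1-\la/z_k)=T_c^\vee(\la).
\]
Now Lemma \ref{cas} ii) gives, for distinct $j,j'\notin J$,
\[
a_{j'}Q^\vee_{J+j'}(q\la)Q^\vee_{J+j}(\la)-a_jQ^\vee_{J+j'}(\la)Q^\vee_{J+j}(q\la)=(a_{j'}-a_j)T_c^\vee(\la)Q^\vee_J(q\la)Q^\vee_{J+j+j'}(\la).\qedhere
\]
\end{proof}

\section{Classification of solutions}\label{sec:sol}
\subsection{The asymptotic regime}
Consider the completion of the field of Puiseux series in $\epsilon$ over $\C$, and put $\tau=|\epsilon|<1$. This field is algebraically closed and has the cardinality of the continuum, so it is isomorphic to $\C$. We may choose the isomorphism so that
\[
q,\quad \epsilon^ja_j\ \ (1\le j\le n),\quad \epsilon^n\mu,\quad \epsilon^kz_k\ \ (1\le k\le m),\quad \epsilon^mp
\]
are algebraically independent complex constants of the Puiseux field. All the statements of Theorem \ref{main} are algebraic. So from now on $|\cdot|$ is a complete non-archimedean absolute value on $\C$ with
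\[
|q|=1,\qquad |1-q^e|=1\quad(e\ne0),\qquad |a_j|=\tau^{-j},\qquad |z_k|=\tau^{-k}.
\]
These conditions are the same for the mirror system.

For $\rho>0$ let $|\sum c_dx^d|_\rho=\max|c_d|\rho^d$ be the Gauss norm. It is multiplicative, extends to rational functions, and is invariant under $x\mapsto qx$. For a polynomial $f$, the function $\rho\mapsto|f|_\rho$ determines the number of roots on each circle $|x|=\rho$.

\subsection{Labels and uniqueness}
The argument of this subsection refines the one by which a population is traced back to a trivial solution in \cite{MV2} and \cite[Section 5]{MMR}.

\begin{prop}\label{haslabel}
Let $(Q_I)$ be a solution of the $QQ$-system. Then all roots of all $Q_I$ lie on the circles $|x|=|a_j|$. There is a unique label such that $Q_i$ has $n_i(j)$ roots on the circle $|x|=|a_j|$. This label determines the number of roots of every $Q_I$ on every circle. If $I\subset S_j$ or $I\supset S_j$, then $Q_I$ has no roots with $|x|=|a_j|$.
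\end{prop}
\begin{proof}
Since $|z_k|\ne|z_l|$, one of the two terms on the left of \eqref{QQ} dominates. Hence for all $\rho$
\[
|Q_{I+k}Q_{I+l}|_\rho=|T_{\ch I+1}Q_IQ_{I+k+l}|_\rho .
\]
Let $\nu_I$ be the number of roots of $Q_I$ on a fixed circle. By \eqref{periodic}, $\nu_{\st i}=0$ for $|i|\gg0$.

Suppose first that the circle is $|x|=|a_j|$. Then $\nu_{I+k}+\nu_{I+l}=\nu_I+\nu_{I+k+l}+[\ch I+1=\iota_j]$. This says that the integer $e_k$ defined by
\begin{equation}\label{increment}
\nu_{I+k}-\nu_I=[\ch I<\iota_j]-e_k
\end{equation}
does not depend on $I\not\ni k$. Taking $I=\st i$ with $i\ll0$ gives $e_k\le1$. Taking $I+k=\st i$ with $i\gg0$ gives $e_k\ge0$. Taking $I=\st{k-1}$ shows that $e_k=[k\le\iota_j]$ for $|k|\gg0$ and that $\sum_k([k\le\iota_j]-e_k)=0$. So $S_j=\{k:e_k=1\}$ is a Maya diagram of charge $\iota_j$, and $\nu_{\st i}=n_i(j)$ by \eqref{label}. Formula \eqref{increment} determines all $\nu_I$, and it gives $\nu_I=0$ if $I\subset S_j$ or $I\supset S_j$.

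For any other circle the brackets are absent. The same argument gives $0\le e_k\le0$, so all $\nu_I$ vanish. Finally, the $S_j$ form a label because of \eqref{periodic} and $\deg Q_i=v_i$.
\end{proof}

\begin{prop}\label{unique}
Two solutions of the $QQ$-system with the same label coincide.
\end{prop}
\begin{proof}
For a non-zero rational function $g$ put
\[
\delta(g,\rho)=\inf_{c\in\C}|cg-1|_\rho\le1.
\]
This quantity is unchanged by $g\mapsto1/g$ and by $g(x)\mapsto g(qx)$, and its value on a product is at most the maximum of its values on the factors. Let $Q,\tilde Q$ be the two solutions, and let $g_I=\tilde Q_I/Q_I$.

We claim that $\delta(\rho)=\sup_c\delta(g_{I_c},\rho)$ does not depend on the flag $(I_c)$. Write \eqref{QQ} as
\[
z_lh(qx)-z_kh(x)=H(x),\qquad h=\frac{Q_{I+l}}{Q_{I+k}},\qquad H=(z_l-z_k)\frac{T_{\ch I+1}(x)Q_I(qx)Q_{I+k+l}(x)}{Q_{I+k}(x)Q_{I+k}(qx)},
\]
and similarly for $\tilde Q$. The linear operator $h\mapsto z_lh(qx)-z_kh(x)$ multiplies all norms by $\max(|z_k|,|z_l|)$. Hence $|c\tilde h/h-1|_\rho=|c\tilde H/H-1|_\rho$ for all $c$. It follows that $\delta(g_{I+l},\rho)$ is at most the maximum of the values for $I$, $I+k$ and $I+k+l$. So a move cannot increase the supremum. Moves are reversible, and the claim follows.

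Put $\theta=\tau^{1/3}$. The annulus $\theta\rho\le|x|\le\rho/\theta$ contains at most one of the circles $|x|=|a_j|$. If it contains one, choose a flag through $S_j$, and otherwise choose any flag. By Proposition \ref{haslabel}, each $g=g_{I_c}$ has no zeroes or poles in the annulus, and it has equally many zeroes and poles in the inner disc. So $g$ is a constant times a product of factors $(1-x/s)^{\pm1}$ and $(1-s/x)^{\pm1}$, all of them close to $1$ on the annulus. Thus
\[
g={\rm const}\cdot\Big(1+\sum_{d\ne0}b_dx^d\Big),\qquad \delta(g,\rho')=\max_{d\neq0}|b_d|\rho'^{\,d}<1\quad\text{for }\theta\rho\le\rho'\le\rho/\theta.
\]
Therefore $\delta(\rho)\le\theta\max\big(\delta(\theta\rho),\delta(\rho/\theta)\big)$ for all $\rho$. Since $\delta$ is bounded, it vanishes. So every $g_I$ is constant, and $g_I(0)=1$.
\end{proof}

\subsection{Existence}
We now deform the torus fixed points to solutions, as suggested for $m=1$ in \cite{FJMM}.

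\begin{prop}\label{exist}
For every label there is an admissible solution such that $Q_i$ has $n_i(j)$ roots on the circle $|x|=|a_j|$.
\end{prop}
\begin{proof}
Order the boxes of each $Y_j$ componentwise, and let $i(B)$ be the colour of a box $B$. To the box $B=(r,c)$ of $Y_j$ we assign the following root of $Q_{i(B)}$:
\[
s_B=a_jq^{-c}(1+\eta_B),\qquad \eta_B=\zeta_B\xi_B,\qquad \zeta_B=\prod_{B'\in Y_j,\ B'\ge B}\frac{z_{i(B')}}{z_{i(B')+1}}.
\]
The unknowns $\xi_B$ satisfy $|\xi_B|=1$ and are $n$-periodic in $j$. For positions outside $Y_j$ we put $\zeta=\xi=\eta=1$. Note that $|\eta_B|\le\tau$, and that $|\eta_B|\le\tau|\eta_{B'}|$ if $B<B'$.

Two boxes of $Y_j$ whose colours differ by at most one are comparable. So their $\eta$'s are distinct and non-zero, and the conditions of admissibility on the roots hold for every $\xi$. It remains to solve \eqref{BAE}.

Let $\mathcal G$ be the multiplicative group of functions $G(\xi)$ with $|G-1|\le\tau$ and $|G(\xi)-G(\xi')|\le\tau\max_B|\xi_B-\xi'_B|$. The equation for $s=s_B$ and $i=i(B)$ is
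\[
\frac{z_i}{z_{i+1}}=-\frac{Q_i(s/q)\,T_i(s)\,Q_{i-1}(qs)\,Q_{i+1}(s)}{Q_i(qs)\,T_i(s/q)\,Q_{i-1}(s)\,Q_{i+1}(s/q)}.
\]
Each linear factor has the form $1-C(1+\eta_B)/(1+\eta_{B'})$ with $C=q^ea_j/a_{j'}$, where $\eta_{B'}$ is replaced by $0$ for the factors of $T_i$. If $C\ne1$, then $|1-C|=\max(1,|C|)$ and the factor lies in $(1-C)\mathcal G$. The product of these constants has absolute value $1$, because the factors with $j'\ne j$ occur in pairs, one in the numerator and one in the denominator.

The case $C=1$ occurs for the following boxes $B'$ of $Y_j$:
\[
\begin{array}{ll}
\text{in the numerator:}&(r+1,c+1),\ (r,c-1),\ (r-1,c);\\
\text{in the denominator:}&(r-1,c-1),\ (r+1,c),\ (r,c+1).
\end{array}
\]
Such a factor lies in $\pm\eta_{\max(B,B')}\mathcal G$. It also occurs for the factor $1-s/a_j=-\eta_B$ of $T_i(s)$ when $B=(0,0)$. For every $B$, the boxes $B'<B$ and this last factor together contribute $\eta_B$ to the first power. So the equation becomes
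\[
\frac{z_i}{z_{i+1}}\,U_BG_B(\xi)=\frac{\eta_{(r,c)}\,\eta_{(r+1,c+1)}}{\eta_{(r+1,c)}\,\eta_{(r,c+1)}},\qquad |U_B|=1,\quad G_B\in\mathcal G,
\]
with a constant $U_B$. By inclusion and exclusion, the same ratio formed from the $\zeta$'s equals $z_i/z_{i+1}$. Hence the system is equivalent to
\[
\xi_B=\prod_{B'\ge B}U_{B'}G_{B'}(\xi).
\]
The right side is a contraction of the complete metric space $\{|\xi_B|=1\}$, so it has a fixed point.
\end{proof}

Propositions \ref{extend}, \ref{haslabel}, \ref{unique} and \ref{exist} together give the following.

\begin{thm}\label{classification}
Admissible solutions, solutions of the $QQ$-system, and labels are in bijection with each other. In particular, for every solution of the $QQ$-system the polynomials $Q_i$ form an admissible solution. \qed
\end{thm}

\section{Comparison of the two systems}\label{sec:comp}
\subsection{The label of the mirror solution}
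By Theorem \ref{mirrorQQ} and by Proposition \ref{haslabel} for the mirror datum, the $Q$-functions have a label $(S_k^\vee)_{k\in\Z}$.

\begin{prop}\label{transpose}
If $Q$ has the label $(S_j)$, then $S_k^\vee=\{j:k\notin S_j\}$.
\end{prop}
\begin{proof}
Fix $j$ and a radius $\rho$ with $|a_j|<\rho<|a_{j+1}|$. For $r>0$ let $\|\cdot\|$ be the Gauss norm on $\C(x,\la)$ with radius $\rho$ for $x$ and radius $r$ for $\la$. Write $F\approx G$ if $\|F-G\|<\|G\|$. This is an equivalence relation, and it is compatible with products.

In Lemma \ref{cas} iv) the ratio of Casoratians has norm $1$. Hence $R_{\A+\beta}\approx R_\A$ if $|A_\beta|>\rho$. By induction, $R_\A\approx r_Dx^D$ if all $|A_\alpha|<\rho$, and $R_\A\approx1$ if all $|A_\alpha|>\rho$.

Choose $b$ small for $\st j$ and such that all roots of $Q_b$ lie in $|x|<\rho$. Choose $e>b$ such that $\st j\subset J_e$ and all roots of $Q_e$ lie in $|x|>\rho$. Let $r_Dx^D$ be the top term of $R_{\st j,b}$. Then
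\[
R_{J_e,b}\approx R_{\st j,b}\approx r_Dx^D,\qquad R_{J_e,e}\approx1,
\]
and \eqref{push} gives
\begin{equation}\label{transport}
L_e\cdots L_{b+1}R_{J_e,b}=\prod_{k=b+1}^e(\la-z_k)\cdot R_{J_e,e}\approx\prod_{k=b+1}^e(\la-z_k).
\end{equation}

We evaluate the left side in another way. Put $N_k=\sum_{j'\le j}n_k(j')$ and $t_k=\#\{j'\le j:\iota_{j'}=k\}$. Then $Q_k\approx{\rm const}\cdot x^{N_k}$ and $T_k\approx{\rm const}\cdot x^{t_k}$. So $F\approx c(\la)x^d$ implies
\[
L_kF\approx{\rm const}\cdot\big(q^{d-N_k}\la-z_k\big)\,c(\la)\,x^{d+N_k-N_{k-1}-t_k}.
\]
Starting from $d=D$, the exponent before the step $k$ is $N_{k-1}+\#\{j'\le j:\iota_{j'}\ge k\}$. By \eqref{label}, the power of $q$ at this step is
\[
\ell_k=N_{k-1}-N_k+\#\{j'\le j:\iota_{j'}\ge k\}=\#\{j'\le j:k\in S_{j'}\}.
\]
Compare the result with \eqref{transport} and use \eqref{top}. For $W=W_{\st j,b}$ we get
\[
\frac{W(q\la)}{W(\la)}\approx C\prod_{k=b+1}^e\frac{1-q^{\ell_k}\la/z_k}{1-\la/z_k},
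\]
where the constant $C$ does not depend on $r$.

Let $r$ differ from the $|z_k|$ and from the absolute values of the roots of $W$. Then the left side is $\approx q^N$, where $N$ is the number of roots of $W$ in $|\la|<r$. The right side is $\approx Cq^{N'}$, where $N'$ is the sum of the $\ell_k$ with $b<k\le e$ and $|z_k|<r$. For small $r$ this gives $C\approx1$. Since $|1-q^{N-N'}|=1$ unless $N=N'$, we conclude that $N=N'$ for all such $r$.

Thus $W$ has $\ell_k$ roots on the circle $|\la|=|z_k|$ for $b<k\le e$. We may take $b$ and $e$ as far out as we wish. So, for every $k$, the polynomial $Q_j^\vee$ has
\[
\#\{j'\le j:k\in S_{j'}\}-(j-\kappa_k)_+
\]
roots on this circle. The increment of this number in $j$ is $[j\le\kappa_k]-[k\notin S_j]$. It remains to compare with \eqref{label} for the mirror datum.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Part i) is contained in Theorem \ref{classification}.

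ii) By Theorem \ref{mirrorQQ}, and by Theorem \ref{classification} for the mirror datum, the $Q_j^\vee$ form an admissible solution of the mirror system. Apply the construction to it. By Proposition \ref{transpose} the result has the label $\{k:j\notin S_k^\vee\}=S_j$, so it equals $Q$ by Proposition \ref{unique}. The same holds if we start from the mirror system. Hence the two maps are mutually inverse.

Both maps commute with the automorphisms of $\C$ which fix the parameters. The solution sets are finite, and the coefficients of the $Q_i$ separate the solutions. So each Bethe algebra consists of all functions on the solution set which commute with these automorphisms. Therefore the bijection induces an isomorphism of the Bethe algebras.

iii) Let $J=\st{\kappa_k}$, and let $b<k$ be small for $J$. Since $Q^\vee$ is admissible, $W_{J,b}$ has no roots in $z_kq^\Z$. By Lemma \ref{kernel}, $g_k$ has degree $D$ and satisfies the conditions which define $R_{J,b}$ at $\la=z_k$. Hence $g_k=R_{J,b}(x,z_k)$. By \eqref{top} and Definition \ref{def:Q},
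\[
\lc g_k=q^{v_b}\Lambda_b\prod_{j\in J\setminus J_b}\big(-a_j^{-1}\big)\cdot\frac{Q^\vee_{\kappa_k}(z_k)}{Q^\vee_{\kappa_k}(qz_k)}\prod_{i>b,\ \kappa_i<\kappa_k}\omega_{ki}.
\]
On the other hand, apply \eqref{ends} to the steps $i=b+1,\dots,k-1$ of Lemma \ref{kernel}. At the step $i$ we have $\deg f-v_i=\kappa_k-\kappa_i$, and the last polynomial is a multiple of $Q_k$. This gives
\[
\lc g_k=\Lambda_k\,\frac{q^{v_b}\Lambda_b}{q^{v_{k-1}}\Lambda_{k-1}}\prod_{j\in J_{k-1}\setminus J_b}\big(-a_j^{-1}\big)\prod_{b<i<k}\omega_{ki}.
\]
For $i\le b$ we have $\kappa_i\le\kappa_k$, and $\omega_{ki}=1$ in the case of equality. So equating the two expressions gives \eqref{momenta}. By ii), the same formula applies with the two systems interchanged. \qed

\begin{rem}
Record a label by the periodic array $M_{kj}=[k\in S_j]$. Proposition \ref{transpose} says that the mirror solution has the array $M^\vee_{jk}=1-M_{kj}$. Thus the correspondence of solutions lifts the combinatorial bijection between the torus fixed points of mirror varieties, cf. \cite{RS}.
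\end{rem}

\begin{thebibliography}{GLVW22}

\bibitem[AO17]{AO} M.~Aganagic and A.~Okounkov, {\it Quasimap counts and Bethe eigenfunctions}, Mosc. Math. J. {\bf 17} (2017), 565--600

\bibitem[BD25]{BD} T.~Botta and H.~Dinkins, {\it Vertex functions for bow varieties and their mirror symmetry}, arXiv preprint (2025)

\bibitem[BHOO97]{BHOO} J.~de Boer, K.~Hori, H.~Ooguri, and Y.~Oz, {\it Mirror symmetry in three-dimensional gauge theories, quivers and D-branes}, Nuclear Phys. B {\bf 493} (1997), 101--147

\bibitem[FJM17]{FJM1} B.~Feigin, M.~Jimbo, and E.~Mukhin, {\it Integrals of motion from quantum toroidal algebras}, J. Phys. A {\bf 50} (2017), 464001

\bibitem[FJM19]{FJM2} B.~Feigin, M.~Jimbo, and E.~Mukhin, {\it The $(\mathfrak{gl}_m,\mathfrak{gl}_n)$ duality in the quantum toroidal setting}, Comm. Math. Phys. {\bf 367} (2019), 455--481

\bibitem[FJMM15]{FJMM} B.~Feigin, M.~Jimbo, T.~Miwa, and E.~Mukhin, {\it Quantum toroidal $\mathfrak{gl}_1$ and Bethe ansatz}, J. Phys. A {\bf 48} (2015), 244001

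\bibitem[FKSZ24]{FKSZ} E.~Frenkel, P.~Koroteev, D.~Sage, and A.~Zeitlin, {\it $q$-opers, $QQ$-systems, and Bethe Ansatz}, J. Eur. Math. Soc. {\bf 26} (2024), 355--405

\bibitem[GK13]{GK} D.~Gaiotto and P.~Koroteev, {\it On three dimensional quiver gauge theories and integrability}, J. High Energy Phys., no. 05 (2013), Paper No. 126

\bibitem[GLVW22]{GLVW} D.~Gaiotto, J.~Lee, B.~Vicedo, and J.~Wu, {\it Kondo line defects and affine Gaudin models}, J. High Energy Phys., no. 01 (2022), Paper No. 175

\bibitem[GM26]{GM} A.~Grigorev and E.~Mukhin, {\it Monodromy free Schr\"odinger operators and affine $\mathfrak{sl}_2$ master functions}, arXiv:2605.30164

\bibitem[HW97]{HW} A.~Hanany and E.~Witten, {\it Type IIB superstrings, BPS monopoles, and three-dimensional gauge dynamics}, Nuclear Phys. B {\bf 492} (1997), 152--190

\bibitem[IS96]{IS} K.~Intriligator and N.~Seiberg, {\it Mirror symmetry in three dimensional gauge theories}, Phys. Lett. B {\bf 387} (1996), 513--519

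\bibitem[KV19]{KV} I.~Krichever and A.~Varchenko, {\it Incarnations of XXX $\widehat{\mathfrak{sl}}_N$ Bethe ansatz equations and integrable hierarchies}, arXiv:1907.12198

\bibitem[KZ23]{KZ} P.~Koroteev and A.~Zeitlin, {\it 3d mirror symmetry for instanton moduli spaces}, Comm. Math. Phys. {\bf 403} (2023), 1005--1068

\bibitem[MMR25]{MMR} D.~Masoero, E.~Mukhin, and A.~Raimondo, {\it $Q$-functions for lambda opers}, Lett. Math. Phys. {\bf 115} (2025), Paper No. 103

\bibitem[MTV08]{MTV} E.~Mukhin, V.~Tarasov, and A.~Varchenko, {\it Bispectral and $(\mathfrak{gl}_N,\mathfrak{gl}_M)$ dualities, discrete versus differential}, Adv. Math. {\bf 218} (2008), 216--265

\bibitem[MV03]{MV1} E.~Mukhin and A.~Varchenko, {\it Solutions to the XXX type Bethe ansatz equations and flag varieties}, Cent. Eur. J. Math. {\bf 1} (2003), 238--271

\bibitem[MV14]{MV2} E.~Mukhin and A.~Varchenko, {\it On the number of populations of critical points of master functions}, J. Singul. {\bf 8} (2014), 31--38

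\bibitem[NS09]{NS} N.~Nekrasov and S.~Shatashvili, {\it Supersymmetric vacua and Bethe ansatz}, Nuclear Phys. B Proc. Suppl. {\bf 192--193} (2009), 91--112

\bibitem[NT17]{NT} H.~Nakajima and Y.~Takayama, {\it Cherkis bow varieties and Coulomb branches of quiver gauge theories of affine type $A$}, Selecta Math. {\bf 23} (2017), 2553--2633

\bibitem[PSZ20]{PSZ} P.~Pushkar, A.~Smirnov, and A.~Zeitlin, {\it Baxter $Q$-operator from quantum $K$-theory}, Adv. Math. {\bf 360} (2020), 106919

\bibitem[RS20]{RS} R.~Rim\'anyi and Y.~Shou, {\it Bow varieties: geometry, combinatorics, characteristic classes}, arXiv:2012.07814

\end{thebibliography}
\end{document}
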